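# Globality of solutions of Cauchy problems in every order and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify three properties of ordinary differential equations with continuous right-hand side: having a global solution for a given initial condition, for all initial conditions, and for all initial conditions near a given one. The classification covers every order and dimension, with or without dependence on time. Outside the scalar first order case the first two properties are $\mathbf\Sigma^1_1$-complete and $\mathbf\Pi^1_1$-complete, already for $y''=F(y,y')$. The third is complete for differences of analytic sets for autonomous equations in the plane, and $\mathbf\Pi^1_2$-complete in all higher dimensions.

## 1. Introduction

A Cauchy problem with continuous right-hand side may have many solutions, some of which blow up while others do not. We ask how complicated it is to say that one of them is *global*, i.e. defined on all of $\mathbb R$.

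Consider the equations
$$y^{(k)}=F(t,y,y',\dots,y^{(k-1)}),\qquad y\in\mathbb R^n,$$
with $F$ continuous. A *type* is specified by $n,k\ge1$ and by whether $F$ may depend on $t$. An initial condition is a point of $\mathbb R^d$, where $d=nk$ for autonomous types and $d=nk+1$ otherwise. Let $G_F\subseteq\mathbb R^d$ be the set of initial conditions admitting a global solution. For each type put
$$\mathcal G=\{(F,z)\mid z\in G_F\},\qquad \mathcal G_\forall=\{F\mid G_F=\mathbb R^d\},\qquad \mathcal G_{\rm st}=\{(F,z)\mid z\in\operatorname{int}G_F\}.$$
We refer to the last property as *stable globality*.

Andretta and Marcone [1] proved that for scalar equations $y'=F(t,y)$ the set $\mathcal G$ is $\mathbf\Sigma^0_4$-complete and $\mathcal G_\forall$ is $\mathbf\Pi^0_3$-complete. In the sequel [2] they showed that for first order systems with $n\ge2$ the set $\mathcal G$ is $\mathbf\Sigma^1_1$-complete, $\mathcal G_\forall$ is $\mathbf\Pi^1_1$-complete, and globality under small perturbations of the initial condition is $\mathbf\Pi^1_2$-complete. They extended the first of these three results to scalar second order equations. (Our account of [2] follows its published abstract; no proof below depends on that paper.) Related effective questions are studied in [3] and [4].

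We determine the three complexities for all types. Let $\mathbf D$ be the class of differences of two analytic sets. Let $\mathbf C$ be the class of sets $(A_1\cup B_1)\cap(A_2\cup B_2)$ with $A_i\in\mathbf\Sigma^0_2$ and $B_i\in\mathbf\Pi^0_2$.

**Theorem 1.1.** *For every type, each of the three sets is complete for the class shown.*

| type | $\mathcal G$ | $\mathcal G_\forall$ | $\mathcal G_{\rm st}$ |
|---|---|---|---|
| $y'=F(y)$, $n=1$ | $\mathbf C$ | $\mathbf\Pi^0_3$ | $\mathbf C$ |
| $y'=F(t,y)$, $n=1$ | $\mathbf\Sigma^0_4$ | $\mathbf\Pi^0_3$ | $\mathbf\Sigma^0_4$ |
| autonomous, $nk=2$ | $\mathbf\Sigma^1_1$ | $\mathbf\Pi^1_1$ | $\mathbf D$ |
| all types with $d\ge3$ | $\mathbf\Sigma^1_1$ | $\mathbf\Pi^1_1$ | $\mathbf\Pi^1_2$ |

The first two entries of the second row are quoted from [1]. The other entries of the first two rows are easy, and we claim no novelty for them. Our contribution is the third row, and the fourth row for all types, scalar ones included.

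Thus the Borel bound of [1] holds for scalar first order equations and for no other type. It fails even for autonomous systems in the plane, of which $y'=F(t,y)$ is a special case. All three completeness results of [2] hold for $y''=F(t,y,y')$, and the first two hold for $y''=F(y,y')$. The third does not hold for $y''=F(y,y')$, where a different class appears.

The proofs also give the following.

**Theorem 1.2.**

(a) *The $\mathbf\Sigma^1_1$-hardness of $\mathcal G$ is witnessed by equations $y''=F(y,y')$ in which $F$ is $C^\infty$ except at the initial point.*

(b) *If $d\le2$ then every $G_F$ is Borel. In every type with $d\ge3$ some $G_F$ is not Borel.*

The exceptional point in (a) is needed. For equations with unique solutions, globality amounts to the existence of solutions on all bounded intervals, which is a Borel condition.

Section 2 contains general facts, and section 3 treats scalar first order equations. Section 4 classifies $\mathcal G$ and $\mathcal G_\forall$ in the remaining types. Sections 5 and 6 deal with $\mathcal G_{\rm st}$.

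## 2. Preliminaries

Spaces of continuous functions carry the topology of uniform convergence on compact sets. Let $X\subset\mathbb R$ be the Cantor set. A set is *hard* for a class if every subset of $X$ in that class is a continuous preimage of it. It is *complete* if it also belongs to the class. Most of our reductions are given by *continuous families* $(f_x)_{x\in X}$, meaning that $f_x(z)$ is jointly continuous in $(x,z)$.

We use three standard facts about Polish spaces [5, §§14, 18].

- An analytic subset of a space is the projection of a $G_\delta$ subset of its product with the Cantor space. Any nondegenerate compact interval may replace the Cantor space.
- A set that is analytic and coanalytic is Borel (Souslin).
- The set of points at which the section of a Borel set is a singleton is coanalytic (Lusin).

For closed $C$ put $\delta_C(z)=\min(1,\operatorname{dist}(z,C))$, with $\delta_\emptyset=1$. Fix a smooth even function $\eta\ge0$ supported in $(-\frac12,\frac12)$, with $\eta(0)>0$ and $\int\eta=1$.

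Every equation is equivalent to an autonomous system $\gamma'=V(\gamma)$ in $\mathbb R^d$, with $V$ depending continuously on $F$. Let $G_V^+$ be the set of $p$ admitting a solution on $[0,\infty)$ with $\gamma(0)=p$. Then $G_F=G_V^+\cap G_{-V}^+$. We say that $p$ *reaches* $p'$ if some solution has $\gamma(0)=p$ and $\gamma(T)=p'$ with $T\ge0$. A point that reaches $G_V^+$ belongs to $G_V^+$. In particular this applies to a point that reaches a zero of $V$.

By the Ascoli–Arzelà theorem, the relations "$p$ reaches $p'$" and "there is a solution from $p$ on $[0,T]$" are $\mathbf\Sigma^0_2$, jointly in $V$ and the points.

**Proposition 2.1.** *In every type $\mathcal G$ is $\mathbf\Sigma^1_1$, $\mathcal G_\forall$ is $\mathbf\Pi^1_1$, and $\mathcal G_{\rm st}$ is $\mathbf\Pi^1_2$.*

*Proof.* Being a global solution is a closed condition on $(V,z,\gamma)$. This gives the first assertion, and the third follows from it. Solutions can be concatenated, so $G_V^+=\mathbb R^d$ if and only if every point has a solution on $[0,1]$. This gives the second. □

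The next three lemmas are classical. The first is in the spirit of [1, proposition 5.12].

**Lemma 2.2.** *Let $\varphi_1,\varphi_2$ solve a continuous scalar equation $r'=g(s,r)$ on an interval. Every point between their graphs lies on a solution that is defined on the whole interval and stays between them.*

*Proof.* The minimum and the maximum of $\varphi_1,\varphi_2$ are solutions. In each direction, follow a solution given by Peano's theorem until it meets one of these, and then follow the latter. □

**Lemma 2.3.** *Let $V$ be continuous and $\lambda$ locally Lipschitz on an open set. If through every point passes a solution along which $\lambda$ is constant, then $\lambda$ is constant along every solution in that set.*

*Proof.* Two solutions through the same point at time $t_0$ differ by $o(t-t_0)$. Hence $\lambda$ has derivative zero along any solution. □

**Lemma 2.4.** *If $\Gamma$ is a $G_\delta$ subset of an open set $U\subseteq\mathbb R^j$, there are smooth functions $\psi_m\ge0$ with compact supports in $U$ such that $\sum_m\psi_m=\infty$ exactly on $\Gamma$.*

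*Proof.* Write $\Gamma=\bigcap_iU_i$ with $U\supseteq U_0\supseteq U_1\supseteq\cdots$ open. Take a smooth partition of unity with compact supports on each $U_i$, and list all these functions in one sequence. Its sum is $\sum_i1_{U_i}$. □

Say that a type *simulates* another if there is a continuous map $F\mapsto\tilde F$ from the second to the first with $G_{\tilde F}=G_F\times\mathbb R^j$, up to a fixed permutation of coordinates. Hardness of each of our three sets passes to the simulating type.

**Proposition 2.5.** *Every type with $nk\ge2$ simulates the scalar type $y''=F(y,y')$. Every type with $d\ge3$ simulates one of the scalar types $y''=F(t,y,y')$ and $y'''=F(y,y',y'')$.*

*Proof.* The following operations are simulations:

- adding a component $w$ with $w^{(k)}=0$;
- raising the order, by applying the equation to $y'$ in place of $y$;
- regarding an autonomous equation as time-dependent;
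- writing a scalar equation of order $k$ as a first order system of dimension $k$.

They cover all cases of the statement except, in the second assertion, the autonomous types with $k=2$, $n\ge2$. For these, first replace $y''=F(t,y,y')$ by $w''=1$, $y''=F(w',y,y')$. □

## 3. Scalar equations of first order

**Theorem 3.1.** *For scalar equations $y'=F(y)$, the sets $\mathcal G$ and $\mathcal G_{\rm st}$ are $\mathbf C$-complete and $\mathcal G_\forall$ is $\mathbf\Pi^0_3$-complete.*

*Proof.* Let $R(y)$ say that $F$ has a zero in $[y,\infty)$ or $\int_y^\infty du/|F|=\infty$. Define $L(y)$ symmetrically. Separation of variables shows that $y\in G_F$ if and only if $R(y)$ and $L(y)$ hold.

Having a zero is $\mathbf\Sigma^0_2$. Divergence of the integral is $\mathbf\Pi^0_2$, since the integral is lower semicontinuous in $(F,y)$. So $\mathcal G\in\mathbf C$, and testing integer values of $y$ gives $\mathcal G_\forall\in\mathbf\Pi^0_3$. The condition $R$ holds throughout a neighbourhood of $y$ if and only if $F$ has a zero in $(y,\infty)$ or $\int_{y+1}^\infty du/|F|=\infty$. The same applies to $L$, so $\mathcal G_{\rm st}\in\mathbf C$.

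For hardness, given closed sets $Z_m\subseteq X$ and continuous $\psi_m\ge0$ on $X$, for $m\in\mathbb Z\setminus\{0\}$, define a continuous family by
$$\frac1{f_x(u)}=\frac1{1+u^2}+\sum_m\eta(u-m)\Big(\psi_m(x)+2^{-|m|}\big((u-m)^2+\delta_{Z_m}(x)^2\big)^{-1/4}\Big).$$
The zeros of $f_x$ are the $m$ with $x\in Z_m$. The integral of $1/f_x$ diverges at $+\infty$ if and only if $\sum_{m>0}\psi_m(x)=\infty$, and similarly at $-\infty$. By lemma 2.4, any set in $\mathbf C$ is reduced to both $\mathcal G$ and $\mathcal G_{\rm st}$ by a map $x\mapsto(f_x,0)$.

If $\psi_m=0$ and $Z_{-m}=Z_m$, then $f_x\in\mathcal G_\forall$ if and only if $x$ belongs to infinitely many $Z_m$. Every $\mathbf\Pi^0_3$ subset of $X$ has this form: write it as a decreasing intersection of $F_\sigma$ sets, split each of these into countably many disjoint closed sets, and list all the pieces. □

**Theorem 3.2.** *For scalar equations $y'=F(t,y)$, the set $\mathcal G_{\rm st}$ is $\mathbf\Sigma^0_4$-complete.*

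*Proof.* We use the $\mathbf\Sigma^0_4$-completeness of $\mathcal G$ [1, theorem 5.21]. By lemma 2.2, $(F,t,y)\in\mathcal G_{\rm st}$ if and only if there are rationals $q_1<y<q_2$ with $(F,t,q_i)\in\mathcal G$. This gives the upper bound.

To reduce $\mathcal G$ to $\mathcal G_{\rm st}$, translate the initial condition to $(0,0)$. For $\pm t\ge1$ put $\tilde F(t,y)=3(t\mp1)^2F((t\mp1)^3,y)$. For $|t|<1$ put $b(t)=(1-t^2)^2$, and let $\tilde F(t,y)$ be $b'(t)$ times the point of $[-1,1]$ nearest to $y/b(t)$.

The function $\tilde F$ is continuous and depends continuously on $F$. Solutions starting near $(0,0)$ are multiples of $b$ on $[-1,1]$, so they pass through $(\pm1,0)$. Beyond these points they are time changes of the solutions for $F$ through $(0,0)$. Hence $(\tilde F,0,0)\in\mathcal G_{\rm st}$ if and only if $(F,0,0)\in\mathcal G$. □

## 4. Globality

We now work with scalar equations $y''=f(y,y')$ and write $v=y'$. All of them will be modifications of
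$$y''=f_*(y,y'),\qquad f_*(y,v)=y^2v-y^5,\tag{1}$$
whose nonzero solutions spiral to infinity in finite time. We shall prevent blow-up on chosen spirals by slowing them down or by placing equilibria on them.

**Lemma 4.1.** *There are $\mu>1$ and $c,\varepsilon>0$ with the following properties.*

(a) *Every nonzero orbit of (1) meets the positive $y$-axis exactly at the points $(\mu^ma,0)$, $m\in\mathbb Z$, for a unique $a\in[1,\mu)$. It takes time $cb^{-2}$ to go from $(b,0)$ to $(\mu b,0)$, and it is bounded in the past.*

(b) *For $b\ge1$, the orbit through $(b,0)$ contains an arc $\{(Y_*(b,v),v)\mid |v|\le\varepsilon\}$, where $Y_*$ is smooth, $Y_*(b,0)=b$, and*
$$\partial_bY_*\ge\tfrac12,\qquad \partial_vY_*=-vR_*,\qquad R_*:=-1/f_*(Y_*,v)>0.$$

*Proof.* If $y(t)$ is a solution, so is $\lambda y(\lambda^2t)$. Use coordinates $(y,v)=(\lambda\cos\theta,\lambda^3\sin\theta)$ with $\lambda>0$. Off the origin,
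$$yf_*-3v^2=y^3v-y^6-3v^2<0.$$
Hence $\theta'$ is $\lambda^2$ times a negative smooth function of $\theta$, while $\lambda'$ is $\lambda^3$ times a smooth function of $\theta$. So every nonzero orbit turns infinitely often in both directions, and scaling gives $\mu$ and $c$. The energy $v^2/2+y^6/6$ has derivative $y^2v^2$. This gives $\mu>1$ and boundedness in the past.

For (b), solve $dy/dv=v/f_*(y,v)$ near $(1,0)$ and put $Y_*(b,v)=bY_*(1,v/b^3)$. Then $\partial_bY_*$ tends to $1$ as $v\to0$, uniformly in $b\ge1$. □

We call $a$ the *label* of the orbit and $b$ the *index* of the arc.

Both modifications below follow the same rule. We replace $Y_*$ by a function $Y$ with $\partial_vY=-vR$, where $0<R\le\infty$, and set
$$f(Y(b,v),v)=-1/R(b,v).\tag{2}$$
A new arc, traversed with $v'=-1/R$, then satisfies $y'=v$. It is therefore a solution, and it is crossed in time $\int_{-\varepsilon}^\varepsilon R\,dv$.

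**Lemma 4.2.** *Let $\Gamma\subseteq X\times(1,\mu)$ be $G_\delta$ and let $\Phi\subseteq X\times[1,\mu)$ be $\sigma$-compact. There is a continuous family $(f_x)$, obtained by deforming the arcs of index $b>\mu$ away from their endpoints, such that:*

(a) *every nonzero solution of $y''=f_x(y,y')$ stays on one deformed orbit;*

(b) *a point of the deformed orbit with label $a$ belongs to $G_{f_x}$ if and only if $(x,a)\in\Gamma\cup\Phi$;*

(c) *if $\Phi=\emptyset$ then every $f_x$ is smooth.*

*Proof.* Take functions $\psi_m$ for $\Gamma\subseteq\mathbb R\times(1,\mu)$ as in lemma 2.4. Write $\Phi$ as an increasing union of compact sets $C_m$. Put
$$\tau(x,b)=\sum_{m\ge0}\psi_m(x,\mu^{-m-2}b),\qquad Z=\bigcup_{m\ge0}\{(x,\mu^{m+2}a)\mid(x,a)\in C_m\}.$$
Then $\tau$ is smooth and $Z$ is closed. Choose a locally finite sequence of smooth functions $\chi_j\ge0$, with compact supports in $(\mu,\infty)$ and with sum $1$ on $[\mu^2,\infty)$. For numbers $0<\varepsilon_j<\min(1,\varepsilon)$ to be fixed, let
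$$\rho_j(x,b,v)=\chi_j(b)\,\eta(v/\varepsilon_j)\Big(\frac{\tau(x,b)}{\varepsilon_j}+\big(v^2+\delta_Z(x,b)^2\big)^{-1/4}\Big),$$
$$\rho=\sum_j\rho_j,\qquad R=R_*+\rho,\qquad Y=Y_*+\int_v^\varepsilon u\,\rho(x,b,u)\,du.$$
The integrand is continuous and odd in $u$. Hence $Y=Y_*$ near $v=\pm\varepsilon$, and $\partial_vY=-vR$.

For $0<|u|\le\varepsilon_j$, the function $\rho_j(x,\cdot,u)$ has Lipschitz constant at most $M_j(\varepsilon_j^{-1}+|u|^{-3/2})$, where $M_j$ does not depend on $x$ or $\varepsilon_j$. The contribution of $\rho_j$ to $Y$ therefore has Lipschitz constant $O(M_j\sqrt{\varepsilon_j})$ in $b$. Also $\int\rho_j\,dv=\chi_j(b)(\tau(x,b)+O(\sqrt{\varepsilon_j}))$. So we can choose the $\varepsilon_j$ small enough that
$$Y(x,b',v)-Y(x,b,v)\ge\tfrac14(b'-b)\quad(b'\ge b),\tag{3}$$
$$0\le\int\rho(x,b,v)\,dv-\tau(x,b)\le b^{-2}.\tag{4}$$

By (3), for each $x$ the new arcs are disjoint and fill the same region as the old ones. Moreover $(x,b,v)\mapsto(x,Y,v)$ is a homeomorphism onto its image. The function $1/R$ is continuous, and it vanishes exactly when $v=0$ and $(x,b)\in Z$. Define $f_x$ by (2) on this region and by $f_*$ elsewhere. The two definitions agree near the boundary, so we obtain a continuous family. If $\Phi=\emptyset$ then $\delta_Z=1$, and (c) follows.

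Since $vR$ is locally bounded, (3) shows that the index $b$ is a locally Lipschitz function of $(y,v)$. Lemma 2.3 now gives (a). On a given arc the motion is determined by $v'=-1/R$, except that a solution may rest at an equilibrium. By (4), an equilibrium on an arc is reached from its endpoint in finite time.

Each deformed orbit is bounded in the past, so only the future matters in (b). If $(x,a)\in\Phi$, the orbit with label $a$ contains an equilibrium on every sufficiently late turn. Each of its points therefore reaches an equilibrium.

If $(x,a)\notin\Phi$, the orbit contains no equilibrium, and the solution from each of its points is unique and unbounded. By lemma 4.1(a) and (4), its future lifetime is infinite if and only if $\sum_m\tau(x,\mu^ma)=\sum_m\psi_m(x,a)=\infty$. This holds exactly when $(x,a)\in\Gamma$. □

Next we let one initial point choose among an interval of labels.

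**Lemma 4.3.** *There is a nondegenerate interval $J=[a_0,a_1]\subset(1,\mu)$ with the following property. Any family from lemma 4.2 can be changed, on the arcs of index $1<b<\mu$, into a continuous family $(\tilde f_x)$ such that, with $P=(a_0,0)$ and $p_0=(Y_*(a_0,\varepsilon),\varepsilon)$:*

(a) *$P\in G_{\tilde f_x}$ if and only if $(x,a)\in\Gamma\cup\Phi$ for some $a\in J$;*

(b) *a point near $p_0$ with label $a\in J$ belongs to $G_{\tilde f_x}$ if and only if $P$ does, and one with label $a\notin J$ belongs to it if and only if $(x,a)\in\Gamma\cup\Phi$;*

(c) *if $\Phi=\emptyset$ then $\tilde f_x$ is smooth off $P$.*

*Proof.* Fix $a_0\in(1,\mu)$. Fix a smooth function $\beta$ supported in $(-\varepsilon,\varepsilon)$, with $\beta(0)=1$, $\beta'(0)=\beta''(0)=0$, and $0\le\beta(v)<1$ for $v\ne0$.

For small $w>0$ let $J=[a_0,a_0+w]$. Choose a smooth nondecreasing function $\omega$ that equals $a_0$ on $J$, has positive derivative off $J$, and is the identity off $(a_0-w,a_0+2w)$. For $1\le b\le\mu$ put
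$$Y(b,v)=(1-\beta(v))Y_*(b,v)+\beta(v)Y_*(\omega(b),v).$$
Then $\partial_vY=-vR$, where
$$R=(1-\beta)R_*(b,v)+\beta R_*(\omega(b),v)+\frac{\beta'(v)}v\big(Y_*(b,v)-Y_*(\omega(b),v)\big).$$
This function is smooth. It is positive if $w$ is small, because $|b-\omega(b)|\le3w$.

We have $\partial_bY>0$ off $J\times\{0\}$. So $(b,v)\mapsto(Y,v)$ collapses $J\times\{0\}$ to $P$ and is a diffeomorphism elsewhere. On $J\times\{0\}$ the function $R$ has the constant value $R_*(a_0,0)$. Therefore (2) defines a continuous function which is smooth off $P$, is negative at $P$, and agrees with $f_*$ near the boundary of the region.

The orbits with labels in $J$ now all pass through $P$. A solution cannot rest at $P$, and it can leave $P$ along any of these orbits. There is no other way to change label, and crossing times have changed by a finite amount on one turn only. The assertions follow from lemma 4.2. □

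**Theorem 4.4.** *In every type with $nk\ge2$, the set $\mathcal G$ is $\mathbf\Sigma^1_1$-complete and $\mathcal G_\forall$ is $\mathbf\Pi^1_1$-complete.*

*Proof.* By propositions 2.1 and 2.5 it suffices to prove hardness for $y''=F(y,y')$. Let $A\subseteq X$ be analytic, and let $\Delta\subseteq X\times J$ be a $G_\delta$ set projecting onto $A$.

With $\Gamma=\Delta$ and $\Phi=\emptyset$, lemma 4.3 gives $(\tilde f_x,P)\in\mathcal G$ if and only if $x\in A$.

With $\Gamma=\emptyset$ and $\Phi=(X\times[1,\mu))\setminus\Delta$, lemma 4.2 gives $f_x\in\mathcal G_\forall$ if and only if $x\notin A$. Here the origin, being an equilibrium, always has a global solution. □

Notice that the first reduction also proves theorem 1.2(a).

## 5. Stable globality in the plane

The lower bound uses the two reductions above on the two sides of one orbit.

**Lemma 5.1.** *For scalar equations $y''=F(y,y')$, the set $\mathcal G_{\rm st}$ is $\mathbf D$-hard.*

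*Proof.* Let $A,B\subseteq X$ be analytic, and let $\Gamma\subseteq X\times J$ be a $G_\delta$ set projecting onto $A$. Choose disjoint nondegenerate compact intervals $J_i\subset(1,a_0)$ converging to $a_0$, and $G_\delta$ sets $\Delta_i\subseteq X\times J_i$ projecting onto $B$. The set
$$\Phi=(X\times[1,a_0))\setminus\bigcup_i\Delta_i$$
is $\sigma$-compact. Apply lemma 4.3.

Near $p_0$ the label is continuous, and in each neighbourhood of $p_0$ it takes all values close to $a_0$. The points near $p_0$ with label at least $a_0$ belong to $G_{\tilde f_x}$ if and only if $x\in A$. Those with label less than $a_0$ all belong to it if $x\notin B$. If $x\in B$, points outside $G_{\tilde f_x}$ accumulate at $p_0$. Thus $(\tilde f_x,p_0)\in\mathcal G_{\rm st}$ if and only if $x\in A\setminus B$. □

For the upper bound we show that, wherever solutions branch, the universal quantifier over initial conditions can be replaced by a countable one. For the rest of this section $V$ is a continuous vector field on $\mathbb R^2$, and $Q=[-1,1]^2$ has coordinates $(s,r)$.

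**Definition 5.2.** A *chart* for $V$ is a polynomial map $\Psi:\mathbb R^2\to\mathbb R^2$ with rational coefficients such that
$$\det(\Psi_s,\Psi_r)>0\quad\text{and}\quad\det(V\circ\Psi,\Psi_r)>0\quad\text{on }Q.$$
We do not require $\Psi$ to be injective. The pullback of $V$ has the form $(h,hg)$ with $h>0$. For $z,z'\in Q$ write $z\to z'$ if they are the left and right endpoints of the graph, contained in $Q$, of a solution of $dr/ds=g(s,r)$. We allow $z=z'$.

In other words, a chart turns $V$ into a scalar first order equation. If $z\to z'$ then $\Psi(z)$ reaches $\Psi(z')$. For fixed $\Psi$, the fields having $\Psi$ as a chart form an open set. Over this set the relation $z\to z'$ is closed in $(V,z,z')$, by Ascoli–Arzelà.

**Lemma 5.3.** *Suppose that $p$ reaches no zero of $V$, and that two solutions $\gamma_1,\gamma_2$ from $p$ differ at some positive time. Then there are a chart $\Psi$, a point $z\in\operatorname{int}Q$ with $\Psi(z)=p$, and distinct points $z_1,z_2$ with the same rational abscissa, such that $z\to z_i$ and $\Psi(z_i)$ lies on the forward part of $\gamma_i$ for $i=1,2$.*

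*Proof.* Let $[0,T]$ be the maximal initial interval on which the two solutions agree. Extend $\gamma_1|_{[0,T]}$ slightly in both directions, avoiding zeros of $V$, and reparametrize it affinely as $c:[-1,1]\to\mathbb R^2$. Choose a smooth $\nu$ with $\det(c',\nu)>0$. For small $\kappa>0$, the $C^1$ map
$$\Psi_0(s,r)=c(s)+\kappa r\nu(s)$$
satisfies both determinant conditions. Any rational polynomial map $\Psi$ that is $C^1$-close enough to $\Psi_0$ on $Q$ is a chart.

The curve $\gamma_1|_{[0,T]}$ is the image under $\Psi_0$ of a compact segment in $\operatorname{int}Q$. If $\Psi$ is close enough to $\Psi_0$, then for every $w$ in this segment the map
$$z\mapsto z-D\Psi_0(w)^{-1}(\Psi(z)-\Psi_0(w))$$
is a contraction of a small disc around $w$, of radius independent of $w$. The fixed points form a continuous lift of $\gamma_1|_{[0,T]}$ through $\Psi$ to $\operatorname{int}Q$. Let $z$ be its initial point.

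Since $\Psi$ is a local diffeomorphism, both solutions lift a little beyond $T$. The lifts trace graphs of solutions of $dr/ds=g$. As $s'=h>0$, a graph determines its time parametrization. By the choice of $T$, the two graphs therefore differ at some abscissa, hence at a rational one. □

**Definition 5.4.** Given a chart $\Psi$, a rational point $q\in Q$, and a closed vertical segment $\sigma\subseteq Q$ with rational endpoints, let
$$I_V=\{z\in\sigma\mid z\to q\}.$$

By lemma 2.2, $I_V$ is empty or a closed segment, possibly degenerate. We order $\sigma$ by the second coordinate.

**Lemma 5.5.** *Fix $\Psi,q,\sigma$. The set of $V$ such that $\Psi$ is a chart for $V$ and $\Psi(I_V)\subseteq G_V^+$ is analytic.*

*Proof.* The condition $I_V=\emptyset$ is Borel. Otherwise write $I_V=[z_-,z_+]$. The endpoints are semicontinuous, hence Borel, functions of $V$.

For $z,z'\in\sigma$, write $z\sim z'$ if there is $w\in Q$ with $z\to w$, $z'\to w$ and $\Psi(w)\in G_V^+$. This relation is analytic in $(V,z,z')$. By lemma 2.2, if $z\sim z'$ then for every $z''$ between them we have $z\sim z''$ and $\Psi(z'')\in G_V^+$.

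We claim that
$$z\in I_V\text{ and }\Psi(z)\in G_V^+\quad\Longrightarrow\quad z_-\sim z\ \text{ or }\ z\sim z_+.\tag{5}$$
This is clear for the endpoints. Otherwise take graphs joining $z_-$ and $z_+$ to $q$, and lift to $z$ a solution from $\Psi(z)$ defined on $[0,\infty)$. The lift can be continued while it is strictly between the two graphs, and its abscissa increases at a rate bounded away from zero. Since the graphs meet, the lift must meet one of them, at a point $w$ with $\Psi(w)\in G_V^+$. This proves (5).

It now suffices to show that $\Psi(I_V)\subseteq G_V^+$ is equivalent to the following analytic condition:

$(*)$ there is $\lambda\in I_V$ with $\Psi(\lambda)\in G_V^+$ such that $z_-\sim z$ for all rational $z\in[z_-,\lambda)$, and $z\sim z_+$ for all rational $z\in(\lambda,z_+]$.

If $(*)$ holds, every point of $I_V$ other than $\lambda$ lies between two $\sim$-related points, so $\Psi(I_V)\subseteq G_V^+$. Conversely, assume this inclusion and let $\lambda=\sup\{z\in I_V\mid z_-\sim z\}$. Points of $I_V$ below $\lambda$ are related to $z_-$. By (5), those above $\lambda$ are related to $z_+$. □

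**Lemma 5.6.** *For autonomous systems in the plane, $\mathcal G_{\rm st}\in\mathbf D$.*

*Proof.* For a rational open disc $W$ consider two conditions:

- $\mathsf P(V,W)$: every $p\in W$ has a solution on $[0,T]$ for every $T\in\mathbb N$;
- $\mathsf S(V,W)$: for all $\Psi,q,\sigma$ with $\Psi(\sigma)\subseteq W$, if $\Psi$ is a chart for $V$ then $\Psi(I_V)\subseteq G_V^+$.

The first is coanalytic in $V$. The second is analytic by lemma 5.5, since there are countably many triples. Both follow from $W\subseteq G_V^+$.

Conversely, assume both and let $p\in W$. If $p$ reaches a zero, then $p\in G_V^+$. If any two solutions from $p$ agree at all common positive times, then $p\in G_V^+$ by $\mathsf P$.

In the remaining case apply lemma 5.3, and choose a rational point $q$ between $z_1$ and $z_2$. Then $z\to q$ by lemma 2.2. Moving slightly along this graph, we find $z'\in\operatorname{int}Q$ with rational abscissa such that $z\to z'\to q$ and $\Psi(z')\in W$. Choose $\sigma\ni z'$ with $\Psi(\sigma)\subseteq W$. By $\mathsf S$ we have $\Psi(z')\in G_V^+$, hence $p\in G_V^+$.

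So $W\subseteq G_V^+$ is equivalent to the conjunction of $\mathsf P$ and $\mathsf S$. Both conditions pass to smaller discs. Therefore $(V,p)\in\mathcal G_{\rm st}$ if and only if
$$\exists W\ni p\ [\mathsf S(V,W)\wedge\mathsf S(-V,W)]\quad\text{and}\quad\exists W\ni p\ [\mathsf P(V,W)\wedge\mathsf P(-V,W)].$$
The first condition is analytic and the second is coanalytic. □

**Theorem 5.7.** *In both autonomous types with $nk=2$, the set $\mathcal G_{\rm st}$ is $\mathbf D$-complete.*

*Proof.* Combine lemmas 5.1 and 5.6 with proposition 2.5. □

Charts also give the first half of theorem 1.2(b).

**Proposition 5.8.** *If $d\le2$, then $G_F$ is Borel for every $F$.*

*Proof.* It suffices to consider $G_V^+$ for a fixed planar field $V$. Every set $E\subseteq\mathbb R$ has a countable subset meeting each nondegenerate closed interval with endpoints in $E$. Indeed, take a countable dense subset of $E$ together with the points of $E$ that are isolated from one side.

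Apply this to $\{r\in[-1,1]\mid\Psi(s,r)\in G_V^+\}$, for every chart $\Psi$ and every rational $s\in[-1,1]$. Let $D\subseteq G_V^+$ be the countable set of the resulting image points. By lemmas 5.3 and 2.2, a point with two distinct solutions on $[0,\infty)$ reaches a zero of $V$ or a point of $D$.

Thus $G_V^+$ is the union of a $\mathbf\Sigma^0_2$ set and the set of points with exactly one solution on $[0,\infty)$. By Lusin's theorem it is coanalytic. Being also analytic, it is Borel. □

## 6. Stable globality in higher dimension

We start from the solutions $p\cos t+q\sin t$ of $y''=-y$. The initial condition will fix $p$ and leave $q$ free. Afterwards, a solution will blow up if its position at one of a sequence of times lies in a prescribed closed set.

**Definition 6.1.** A *test* is a pair $(\theta,C)$ with $\theta\in\mathbb R$ and $C\subseteq X\times\mathbb R$ closed. A point $(p,q)$ *passes* it for $x$ if $(x,p\cos\theta+q\sin\theta)\notin C$.

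Put $s(t)=\arctan t^3$ for $t\le1$, and let
$$N=\{(t,\,p+qs(t),\,qs'(t))\mid t<0,\ |p|<1,\ |q|<1\}.$$
This set is open, and $(t,p,q)$ are coordinates on it. Write $p(z)$ for the second of these coordinates. In particular $p(-1,y,0)=y$.

**Lemma 6.2.** *For every sequence of tests $(\theta_m,C_m)$ there are a continuous family of equations $y''=f_x(t,y,y')$ and a constant $M$ such that, for all $x\in X$ and $z\in N$:*

(a) *all solutions with initial condition $z$ satisfy $|y|\le M$;*

(b) *$z\in G_{f_x}$ if and only if there is $q\in[-1,1]$ such that $(p(z),q)$ passes all the tests for $x$.*

*Proof.* For $t\le1$, $t\neq0$, let $f_x(t,y,v)$ be $s''(t)$ times the point of $[-1-|t|,1+|t|]$ nearest to $v/s'(t)$. Put $f_x(0,y,v)=0$. This function is continuous because $s''(0)=0$, and it is locally Lipschitz for $t\ne0$.

The solution with initial condition $z\in N$ is unique on $(-\infty,0]$ and has the form $p+qs(t)$, with $p=p(z)$. It arrives at $(y,v)=(p,0)$ at time $0$. For small $t>0$ we have $s''(t)>0$, so any continuation satisfies $|v(t)|\le(1+t)s'(t)$. Then $v'=s''v/s'$, so $v/s'$ is a constant, of absolute value at most $1$. The continuations to $[0,1]$ are therefore exactly the functions $p+qs(t)$ with arbitrary $q\in[-1,1]$.

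Extend $(c,s)=(1,s)$ smoothly beyond $t=1$ so that $cs'-c's>0$, and $(c,s)=(\cos t,\sin t)$ for $t\ge2\pi$. To do this, interpolate in polar coordinates with strictly increasing angle. Choose times $t_m\equiv\theta_m\pmod{2\pi}$ with $t_0>2\pi+1$ and $t_{m+1}>t_m+2$.

Let
$$H(u,\delta)=u(u^2+\delta^4)^{-1/4},\qquad H(0,0)=0,\qquad h(u,\delta)=\eta(u)H(u,\delta).$$
The function $h$ is bounded and continuous, and it is smooth off the origin. Since $H_u\ge\frac12(u^2+\delta^4)^{-1/4}$, we have $h_u\to+\infty$ at the origin. The functions $H_\delta$ and $\partial_\delta(uH_u)$ are invariant under $(u,\delta)\mapsto(\lambda^2u,\lambda\delta)$, so they are bounded. Consequently $h\cos u-h_u\sin u$ is Lipschitz in $\delta$, with a constant $L\ge1$ independent of $u$.

For $t\ge1$ define
$$Y(x,t,p,q)=pc(t)+qs(t)+\sum_mh\Big(t-t_m,\ \frac{\delta_{C_m}(x,p\cos t_m+q\sin t_m)}{2L}\Big).$$
Let $\Omega$ be obtained from $X\times[1,\infty)\times[-2,2]^2$ by removing, for each $m$, the points where $t=t_m$ and $(p,q)$ fails the $m$th test for $x$. On $\Omega$ the functions $Y,Y_t,Y_{tt}$ are continuous. Put
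$$\Theta(x,t,p,q)=(x,t,Y,Y_t).$$

We claim that $\Theta$ is injective on $\Omega$, with an inverse that is locally Lipschitz for each fixed $x$. Away from the intervals $|t-t_m|\le\frac12$ this follows from $cs'-c's>0$. For $|t-t_m|<1$ write
$$u=t-t_m,\qquad \xi=p\cos t_m+q\sin t_m,\qquad \zeta=-p\sin t_m+q\cos t_m.$$
Then $Y=\xi\cos u+\zeta\sin u+h$, where $h$ does not depend on $\zeta$. Hence
$$Y\cos u-Y_t\sin u=\xi+(h\cos u-h_u\sin u),$$
$$Y\sin u+Y_t\cos u=\zeta+(h\sin u+h_u\cos u).$$
The first parenthesis is $\frac12$-Lipschitz in $\xi$. So the first equation determines $\xi$, and the second then determines $\zeta$, both in a locally Lipschitz way. This proves the claim.

The map $\Theta$ is proper, because $Y_t\to+\infty$ at the removed points. It is therefore a homeomorphism onto a closed subset of $X\times\mathbb R^3$. On this set define $f$ by $f\circ\Theta=Y_{tt}$. At $t=1$ this agrees with the earlier definition, both giving $qs''(1)$. By Tietze's theorem, extend $f$ continuously to $X\times\mathbb R^3$.

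For fixed $x$, the part of $\Omega$ with $t>1$ and $|p|,|q|<2$ has open image, by invariance of domain. Lemma 2.3 shows that $p$ and $q$ are constant along solutions there. Thus each of the continuations found above follows $Y(x,\cdot,p,q)$ up to the time of its first failed test, where its derivative tends to infinity. If it fails no test, it is global. This proves (b). Part (a) holds because $c$, $s$ and $h$ are bounded and the summands in $Y$ have disjoint supports in $t$. □

Tests in two directions suffice to code any analytic set. Let $K_1$ and $K_2$ be the Cantor sets of numbers $0.e_1e_2\ldots$ whose decimal digits lie in $\{0,3\}$ and $\{0,1\}$ respectively. Addition is injective on $K_1\times K_2$, and its image $K$ consists of the numbers with digits in $\{0,1,3,4\}$.

**Lemma 6.3.** *Let $E\subseteq X\times K_1$ be analytic. There is a sequence of tests such that, for all $x$ and $p$, the following are equivalent:*

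(1) *for some $q\in[-1,1]$, the point $(p,q)$ passes all the tests for $x$;*

(2) *$p\notin K_1$ or $(x,p)\in E$.*

*Proof.* Let $\Gamma\subseteq X\times K_1\times K_2$ be a $G_\delta$ set projecting onto $E$. The set
$$D=\{(x,p+q)\mid(x,p,q)\in(X\times K_1\times K_2)\setminus\Gamma\}$$
is $\sigma$-compact, and so is $\mathbb R\setminus K_2$. Using the angles $\pi/4$ and $\pi/2$, we obtain a sequence of tests such that $(p,q)$ passes all of them for $x$ if and only if $q\in K_2$ and $(x,p+q)\notin D$.

If $p\in K_1$, injectivity of addition shows that this is equivalent to $(x,p,q)\in\Gamma$. If $p\notin K$, then $q=0$ passes. Finally let $p\in K\setminus K_1$. Then $p$ has a digit $1$ or $4$, say in position $j$. For $q=10^{-j}\in K_2$, the number $p+q$ has a digit $2$ or $5$ and no digit $9$. Hence $p+q\notin K$, and $(p,q)$ passes. □

The bound in lemma 6.2(a) allows us to eliminate time by raising the order.

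**Lemma 6.4.** *Given $(f_x)$ as in lemma 6.2, there are a continuous family of equations $w'''=\hat f_x(w,w',w'')$ and a homeomorphism $z\mapsto\hat z$ of $N$ onto an open subset of $\mathbb R^3$ such that $z\in G_{f_x}$ if and only if $\hat z\in G_{\hat f_x}$.*

*Proof.* Let
$$\iota(w,w',w'')=\big(w,\ (w')^2/2-M-1,\ w''\big),\qquad \hat f_x=w'\cdot(f_x\circ\iota).$$
The map $\iota$ is a diffeomorphism of $\{w'>0\}$ onto $\{(t,y,v)\mid y>-M-1\}$. It carries the vector field $(w',w'',\hat f_x)$ to $w'\cdot(1,v,f_x)$. Let $\hat z$ be the preimage of $z$ in this half-space.

Where $|y|\le M$ we have $\sqrt2\le w'\le\sqrt{4M+2}$. By lemma 6.2(a), solutions from $\hat z$ never leave the half-space. They correspond to the solutions from $z$ under changes of time whose derivatives are bounded above and away from zero. Such changes preserve globality. □

**Theorem 6.5.** *In every type with $d\ge3$, the set $\mathcal G_{\rm st}$ is $\mathbf\Pi^1_2$-complete, and some $G_F$ is not Borel.*

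*Proof.* The upper bound is in proposition 2.1. Let $A\subseteq X$ be $\mathbf\Pi^1_2$. Choose an analytic set $E_0\subseteq X\times K_1$ such that $x\in A$ if and only if $(x,p)\in E_0$ for all $p\in K_1$.

The set $K_1\setminus\{0\}$ is the disjoint union of countably many copies of $K_1$ converging to $0$. Let $E$ consist of $X\times\{0\}$ together with a copy of $E_0$ over each of them. If $x\in A$, the section $E_x$ is all of $K_1$. Otherwise $K_1\setminus E_x$ accumulates at $0$.

Apply lemmas 6.3 and 6.2. For $z\in N$ we get
$$z\in G_{f_x}\iff p(z)\notin K_1\setminus E_x.\tag{6}$$
If $x\in A$, then $N\subseteq G_{f_x}$. If $x\notin A$, then points $(-1,y,0)\notin G_{f_x}$ accumulate at $(-1,0,0)$. So $x\mapsto(f_x,(-1,0,0))$ reduces $A$ to $\mathcal G_{\rm st}$ for $y''=F(t,y,y')$.

If instead we choose an analytic $E$ with a non-Borel section $E_x$, then (6) shows that $G_{f_x}$ is not Borel. Lemma 6.4 transfers both conclusions to $y'''=F(y,y',y'')$, and proposition 2.5 transfers them to all types with $d\ge3$. □

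Notice that the reduction works equally well if the initial time is kept fixed and only $y$ and $y'$ are perturbed.

Theorems 3.1, 3.2, 4.4, 5.7 and 6.5, with the two entries quoted from [1], prove theorem 1.1. Theorem 1.2 follows from the proof of theorem 4.4, proposition 5.8 and theorem 6.5.
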